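\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tq}{\tilde q}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\tA}{\tilde A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}

\title{On the long time behavior of the thermodynamically consistent Becker--D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann, Naldzhieva and Niethammer determined the long time behavior of the Becker--D\"oring model of Dreyer and Duderstadt up to two cases. Above the threshold for the existence of equilibria, the loss of all mass was not excluded, and at the threshold convergence remained open. We first show that above the threshold every solution converges strongly to the equilibrium with the same mass, provided that the kinetic coefficients are comparable to a sequence with vanishing increments. Next we prove the same at the threshold, for a class of coefficients which includes the vapor--liquid system. Finally, we show that convergence at the threshold is false under the original assumptions: for suitable coefficients, the generic solution accumulates at every equilibrium whose mass does not exceed its own.

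\smallskip\noindent
\emph{Key words:} Becker--D\"oring equations, coagulation and fragmentation, convergence to equilibrium, loss of mass, $\omega$-limit set
\end{abstract}

\section{Introduction}

The Becker--D\"oring equations \cite{BD35} model a population of clusters which grow and shrink by exchanging single atoms. We write $z_l(t)\ge0$ for the number of clusters with $l\geq1$ atoms, and
\[
\varrho(z)=\sum_{l\ge1}l\,z_l,\qquad N(z)=\sum_{l\ge1}z_l
\]
for the mass and the total number of clusters. If $J_l$ is the net flux from size $l$ to size $l+1$, the mass conserving evolution reads
\begin{align}
\frac{\dd}{\dd t}z_l&=J_{l-1}-J_l\qquad\text{for }l\ge1,\tag{MBD1}\\
J_0&=-\sum_{l\ge1}J_l.\tag{MBD2}
\end{align}
Some mass may move to ever larger clusters as $t\to\infty$. This paper asks when that happens in the model of Dreyer and Duderstadt.

\subsubsection*{The standard model}

In the standard model a cluster loses atoms at a rate which depends only on its size. Under suitable assumptions on the rates, solutions converge strongly to equilibrium up to a saturation mass, and any excess is lost in the limit. This goes back to Ball, Carr and Penrose \cite{BCP86} and to the maximum principle of Ball and Carr \cite{BC88}; see \cite{HY16} for a survey and \cite{CEL17} for uniform moment bounds. Recently, Scholten \cite{Sch26} obtained convergence for one and two components by comparing the entropy dissipation with the time that mass needs to escape.

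\subsubsection*{The model of Dreyer and Duderstadt}

Thermodynamic mixture theory led Dreyer and Duderstadt \cite{DD06} to fragmentation rates proportional to $N$. In the form studied by Herrmann, Naldzhieva and Niethammer \cite{HNN06}, the fluxes are
\begin{equation}
J_l=\gamma_l\Big(z_1z_l-N(z)\,\frac{q_l}{q_{l+1}}\,z_{l+1}\Big)\qquad\text{for }l\ge1,\tag{MBD3}
\end{equation}
with $\gamma_l>0$, $q_l>0$ and $q_1=1$. As in \cite{HNN06}, we assume throughout
\begin{gather}
R:=\lim_{l\to\infty}q_l/q_{l+1}\in(0,\infty),\tag{A1}\\
\lim_{l\to\infty}\gamma_l/l=0,\tag{A2}
\end{gather}
and we set
\[
\tq_l=q_lR^l,\qquad \tf(\mu)=\sum_{l\ge1}\tq_l\mu^l,\qquad \tg(\mu)=\sum_{l\ge1}l\,\tq_l\mu^l .
\]
There is no saturation mass in this model. Equilibria of every mass exist if
\begin{equation}
\tf(1)>1,\qquad\text{or}\qquad \tf(1)=1\ \text{ and }\ \tg(1)<\infty.\tag{EQ}
\end{equation}
Otherwise $0$ is the only equilibrium, and all solutions tend to it weakly.

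One expects that (EQ) forces every solution to converge strongly to the equilibrium with the same mass. This is proved in \cite{HNN06} if $R>1$, and for solutions whose normalized availability $\tA$ becomes negative. Two cases of the classification given there were left undecided.
\begin{enumerate}
\item For $\tf(1)>1$ and $R\le1$, it was not known whether some initial data lose all their mass (case \emph{EQ-3a}).
\item For $\tf(1)=1$ and $\tg(1)<\infty$, it was not known whether solutions converge (case \emph{EQ-1}).
\end{enumerate}
We know of no later result on either question. The difficulty is that $\tA$ is homogeneous of degree one. Its dissipation can therefore be small merely because $N$ is small, and it does not provide the pointwise bound on $z_1/N$ which the maximum principle requires.

\subsubsection*{Aims and results}

In Section \ref{secSol} we collect the results we need from \cite{HNN06} and introduce a new time variable.

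Section \ref{secLim} contains our results. We first show that \emph{EQ-3a} does not occur if $\gamma$ satisfies a mild regularity condition, which allows for instance any sequence comparable to $l^\alpha$ with $0\le\alpha<1$. No further assumption on $q$ or on the initial data is needed. Second, we prove strong convergence in case \emph{EQ-1} for regular coefficients. For the vapor--liquid system of \cite{DD06} with power law kinetics, these two results complete the classification. Finally, we disprove the expected statement in its full generality: in case \emph{EQ-1}, assumptions (A1) and (A2) do not even imply weak convergence.

\section{Solutions and equilibrium states}\label{secSol}

Let $X$ be the Banach space of sequences with $\|z\|_X=\sum_l l|z_l|<\infty$, and let $X_{0+}$ be its nonnegative cone. A bounded sequence in $X$ converges weak$^\star$ if it converges componentwise, and it converges strongly if in addition the norms converge to the norm of the limit \cite{BCP86}. We use the tails $\zeta_l$, as in \cite{LM02,HNN06}, and the normalized availability $\tA$, given by
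\[
\zeta_l=\sum_{n\ge l}z_n,\qquad \tA(z)=\sum_{l\ge1}z_l\ln\frac{z_l}{\tq_l\,N(z)} .
\]
Initial data are always taken from $X_{0+}$ with $z_1(0)>0$, and their mass is called $\varrho_0$. The following is contained in Sections 2--4 of \cite{HNN06}.

\begin{prop}[Herrmann, Naldzhieva, Niethammer]\label{propHNN}\
\begin{enumerate}
\item There is a unique solution $z\in C([0,\infty);X_{0+})$. It conserves mass, satisfies $\frac{\dd}{\dd t}\zeta_{l+1}=J_l$ for $l\ge1$, and is a weak$^\star$ limit of solutions to the finite truncations of the system.
\item $N$ and $\tA$ are weak$^\star$ continuous on bounded subsets of $X_{0+}$.
\item Under \textup{(EQ)} the equilibria are $\bar z(\varrho)=\big(\varrho\,\tq_l\bar\mu^l/\tg(\bar\mu)\big)_{l}$ with $\varrho\ge0$, where $\tf(\bar\mu)=1$.
\item Every weak$^\star$ limit point of $z(t)$ for $t\to\infty$ is an equilibrium with mass at most $\varrho_0$.
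\item If $\tf(1)>1$, then either $z(t)\to\bar z(\varrho_0)$ strongly or $z(t)\to0$ weak$^\star$.
\end{enumerate}
\end{prop}

By items 3 and 4, strong convergence to $\bar z(\varrho_0)$ follows from (EQ) and
\begin{equation}\label{tight}
\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \sum_{l\ge L}l\,z_l(t)=0 .
\end{equation}

We pass to the time $\tau=R\int_0^tN$, denote $\dd/\dd\tau$ by a dot, and abbreviate
\[
k_l=\frac{\tq_l}{\tq_{l+1}},\qquad \mu=\frac{z_1}{RN}\in[0,1/R],\qquad h=\mu-1 .
\]
Then $\tq_1=R$, $k_l\to1$, and
\begin{equation}\label{tails}
\dot\zeta_{l+1}=j_l:=\gamma_l\,(\mu z_l-k_lz_{l+1})\qquad\text{for }l\ge1 .
\end{equation}
Since $\dot\zeta_{l+1}\ge\gamma_l\mu\zeta_l-\gamma_l(\mu+k_l)\zeta_{l+1}$ and $\mu(0)>0$, all $\zeta_l$ are positive for $\tau>0$. Moreover,
\begin{equation}\label{zeta2}
\dot\zeta_2\ge-\gamma_1k_1\zeta_2 .
\end{equation}
Hence $N$ is bounded below as long as $\tau$ is bounded, and therefore $\tau\to\infty$ as $t\to\infty$. From now on $z$ is regarded as a function of $\tau$, unless stated otherwise.

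Let $u_l(\tau)$ satisfy $u_1=0$, and let the increments $u_{l+1}-u_l$ be bounded and Lipschitz in $\tau$, uniformly in $l$ on compact time intervals. From $\sum u_lz_l=\sum(u_{l+1}-u_l)\zeta_{l+1}$ we get, for almost all $\tau$,
\begin{equation}\label{weak}
\frac{\dd}{\dd\tau}\sum_lu_lz_l=\sum_lz_l\,(\partial_\tau u_l+\cL_\mu u_l),\qquad
\cL_\mu u_l=\mu\gamma_l(u_{l+1}-u_l)-k_{l-1}\gamma_{l-1}(u_l-u_{l-1}),
\end{equation}
where the last term is absent for $l=1$.

We measure dissipation by
\[
D=\sum_{l\ge1}\gamma_l\big(\sqrt{\mu z_l}-\sqrt{k_lz_{l+1}}\,\big)^2 .
\]
The truncated systems satisfy $-\frac{\dd}{\dd t}\tA=\sum\gamma_l(x_l-y_l)(\ln x_l-\ln y_l)$, with $x_l=z_1z_l$ and $y_l=Nz_{l+1}q_l/q_{l+1}$. The inequality $(x-y)(\ln x-\ln y)\ge4(\sqrt x-\sqrt y)^2$, Fatou's lemma and the weak$^\star$ continuity of $\tA$ give
\begin{equation}\label{energy}
4\int_s^{s'}D\,\dd\tau\le\tA(z(s))-\tA(z(s'))\quad\text{for }0\le s<s',\qquad\text{and hence}\qquad\int_0^\infty D\,\dd\tau<\infty .
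\end{equation}
Finally, the Cauchy--Schwarz inequality shows for any sequence $v$ that
\begin{equation}\label{CS}
\Big(\sum_l|v_l|\,|\mu z_l-k_lz_{l+1}|\Big)^2\le2D\sum_l\frac{v_l^2}{\gamma_l}\,(\mu z_l+k_lz_{l+1}).
\end{equation}

Positive constants $c$ and $C$ may depend on the coefficients and on the solution, but not on time or on the cutoff parameters $L$ and $T$. We write $x\asymp y$ for $cy\le x\le Cy$.

\section{The limit $t\to\infty$}\label{secLim}

\subsection{Main results}

We use two additional assumptions. The first is a differential form of (A2):
\begin{equation}
\gamma_l\asymp b_l\quad\text{for some sequence with}\quad b_l\ge1\quad\text{and}\quad b_{l+1}-b_l\to0 .\tag{A3}
\end{equation}
The second is needed only at the threshold:
\begin{equation}
\gamma_l\asymp l^\alpha\quad\text{for some }\alpha\in[0,1),\qquad\text{and}\qquad l\,(k_l-1)\to\infty .\tag{A4}
\end{equation}

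\begin{thm}\label{thmSuper}
Let $\tf(1)>1$, and suppose that
\begin{enumerate}
\item[(a)] \textup{(A3)} holds, or
\item[(b)] $\tq_1+\tq_2>1$.
\end{enumerate}
Then every solution converges strongly in $X$ to $\bar z(\varrho_0)$.
\end{thm}

\begin{thm}\label{thmCrit}
Let $\tf(1)=1$, and suppose \textup{(A4)}. Then $\tg(1)<\infty$, and every solution converges strongly in $X$ to $\bar z(\varrho_0)$.
\end{thm}

\begin{thm}\label{thmCounter}
Let $\gamma_l=1$ for all $l$. There is a sequence $q$ with \textup{(A1)}, $\tf(1)=1$ and $\tq_l\le e^{1-\sqrt l}$ which has the following property. For each $\varrho_0>0$ and all initial data in a dense $G_\delta$ subset of
\[
\mathcal S=\{z\in X_{0+}:\ \varrho(z)=\varrho_0,\ z_1>0\},
\]
the set of weak$^\star$ limit points of the solution is the whole segment $\{\bar z(\varrho):0\le\varrho\le\varrho_0\}$.
\end{thm}

The resulting picture is the following.
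\begin{center}
\begin{tabular}{llll}
Case & Further conditions & Limit $t\to\infty$ & Reference\\ \hline
(EQ) violated & none & $0$, weak$^\star$ & \cite{HNN06}\\
$\tf(1)>1$ & (A3) or $\tq_1+\tq_2>1$ & $\bar z(\varrho_0)$, strong & Theorem \ref{thmSuper}\\
$\tf(1)=1$, $\tg(1)<\infty$ & (A4) & $\bar z(\varrho_0)$, strong & Theorem \ref{thmCrit}\\
$\tf(1)=1$, $\tg(1)<\infty$ & none & need not exist & Theorem \ref{thmCounter}
\end{tabular}
\end{center}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Assumption (A3) needs no smoothness or monotonicity of $\gamma$, and no rate in (A2). It holds whenever $\gamma$ satisfies (A2), is bounded away from zero, and varies by at most a fixed factor on each interval $[l,2l]$. To see this, interpolate the values $\gamma_{2^n}$ linearly.
\item Condition (b) puts no restriction on $\gamma$ beyond (A2). It covers all $R\geq1$ and some $R<1$.
\item The vapor--liquid system (Example 1 in \cite{HNN06}) has $\tq_l=\exp(-\sigma l^{2/3})$ for $l\ge2$, with $\sigma>0$. For $\gamma_l\asymp l^\alpha$ and $0\le\alpha<1$, both (A3) and (A4) hold. Thus all solutions converge strongly to equilibrium if $\tf(1)\ge1$, and all solutions lose their entire mass if $\tf(1)<1$.
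\item Two questions remain. We do not know whether (A3) can be dropped when $\tq_1+\tq_2\le1<\tf(1)$. We also do not claim that (A4) is sharp; in particular, it excludes algebraically decaying $\tq$.
\end{enumerate}

The idea behind Theorems \ref{thmSuper} and \ref{thmCrit} is that large clusters can grow only if $\mu$ is close to $1$ or larger. At such values of $\mu$ the small clusters multiply, and they cannot do so indefinitely. We turn this into \eqref{tight} by means of test functions which run backwards from a final time, in the spirit of the drift conditions for Markov processes in \cite{DFG09}. In Theorem \ref{thmCounter}, the sequence $\tq$ increases slowly on long and sparse intervals. A tiny group of clusters placed in such an interval grows until it has absorbed almost all of the mass.

\subsection{Auxiliary results}

The first lemma describes the production of small clusters. Its weights solve a Poisson equation for the birth and death chain with generator $\cL_\nu$ on $\{1,\dots,K\}$.

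\begin{lem}\label{lemW}
For $\nu>0$ and $K\ge2$ let $\pi_l=\tq_l\nu^l$, $f_K=\sum_{l\le K}\pi_l$, and
\[
w_l=\frac{1}{\nu\,\pi_l\,f_K}\sum_{n=l+1}^K\pi_n,\qquad W=\sum_{l<K}\frac{w_l}{\gamma_l}\,\zeta_{l+1}.
\]
Then $W\asymp\zeta_2$, $|\dot W|\le C\sqrt{ND}$, and
\begin{gather}
\dot W=\frac{\mu}{\nu}N-\frac{N-\zeta_{K+1}}{f_K}+(\mu-\nu)\sum_{l<K}w_lz_l,\label{Wid}\\
\dot W\ge c_1N-C_1W\qquad\text{with constants }c_1,C_1>0.\label{Wlow}
\end{gather}
\end{lem}

\begin{proof}
The relation $W\asymp\zeta_2$ is clear. We have $\dot W=\sum_{l<K}w_l(\mu z_l-k_lz_{l+1})$, so \eqref{CS} gives the bound on $|\dot W|$. With $w_K=0$ and $k_{l-1}\pi_l=\nu\pi_{l-1}$ we find
\[
\nu w_1=\frac1{\pi_1}-\frac1{f_K},\qquad \nu w_l-k_{l-1}w_{l-1}=-\frac1{f_K}\quad\text{for }2\le l\le K .
\]
Since $z_1/\pi_1=\mu N/\nu$, this proves \eqref{Wid}. Estimate \eqref{Wlow} follows from $\dot W\ge w_1\mu z_1-C\zeta_2$ and $R\mu z_1=(N-\zeta_2)^2/N\ge N-2\zeta_2$.
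\end{proof}

The second lemma shows that moving mass among large clusters changes the availability only a little. The coupling argument in its proof is familiar from information theory, cf.\ \cite{PW16}.

\begin{lem}\label{lemEnt}
For each $\eta>0$ there is $C_\eta$ such that all nonzero $z,z'\in X_{0+}$ satisfy
\[
|\tA(z)-\tA(z')|\le\eta\sum_{l\ge2}|\zeta_l-\zeta_l'|+C_\eta(N+N') .
\]
\end{lem}

\begin{proof}
We treat the two parts of $\tA(z)=-\sum z_l\ln\tq_l-\sum z_l\ln(N/z_l)$ separately. The first equals $-N\ln R+\sum_l\zeta_{l+1}\ln k_l$, and it satisfies the estimate because $\ln k_l\to0$.

For the second part assume $N\ge N'$. Let $y$ be uniformly distributed in $(0,N)$, and set $U=\#\{l:\zeta_l>y\}$ and $U'=\#\{l:\zeta'_l>y\}$. Then $N\,\mathbb E|U-U'|=\sum_{l\geq 1}|\zeta_l-\zeta_l'|$. If $H$ denotes the Shannon entropy, we have
\[
NH(U)=\sum_lz_l\ln\frac N{z_l},\qquad 0\le NH(U')-\sum_lz_l'\ln\frac{N'}{z_l'}\le N\ln2 .
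\]
Subadditivity of $H$ and Gibbs' inequality yield
\[
|H(U)-H(U')|\le H(U-U')\le\eta\,\mathbb E|U-U'|+\ln\sum_{n\in\mathbb Z}e^{-\eta|n|} .
\]
Multiplying by $N$ and using $|\zeta_1-\zeta_1'|\le N$ completes the proof.
\end{proof}

The third lemma is a time-averaged counterpart of the sufficient condition for mass conservation in \cite{HNN06}. It uses only (A1) and (A2).

\begin{lem}\label{lemAv}
If $z(\tau)\to0$ weak$^\star$, then $\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\mu\ge1$.
\end{lem}

\begin{proof}
Fix $L$, and define a nonincreasing function of $y>0$ by
\[
x(y)=\#\big\{n:\min\{\zeta_n(0),\zeta_L(0)\}>y\big\}.
\]
Its integral $\delta_L=\sum_n\min\{\zeta_n(0),\zeta_L(0)\}$ tends to $0$ as $L\to\infty$. Consider
\[
E(\tau)=\sum_{l\ge1}\frac1{\gamma_l}\int_0^{\zeta_{l+1}(\tau)}(l-x(y))_+\,\dd y\ \ge0 .
\]
At $\tau=0$ all terms with $l\ge L$ vanish, so $E(0)$ is finite.

The numbers $p_l=(l-x(\zeta_{l+1}))_+$ satisfy $p_0=0$, $p_l\le l$ and $p_l\le p_{l-1}+1$. We may therefore differentiate term by term, and obtain for almost all $\tau$
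\[
\dot E=\sum_lp_l(\mu z_l-k_lz_{l+1})\le h\sum_lp_{l-1}z_l+\mu N+\sum_{l\ge2}|k_{l-1}-1|\,l\,z_l .
\]
The last two terms tend to $0$ as $\tau\to\infty$. Since $x(\zeta_l)z_l\le\int_{\zeta_{l+1}}^{\zeta_l}x$, we also have
\[
\varrho_0-N-\delta_L\le\sum_lp_{l-1}z_l\le\varrho_0 .
\]
With $h\ge-1$ this gives $\dot E\le\varrho_0h+\delta_L+o(1)$. We integrate, use $E\ge0$, and let first $\tau$ and then $L$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thmSuper}}

We begin with (b). From \eqref{tails} and $z_2\le\zeta_2$ we get
\[
\frac{\dd}{\dd\tau}\ln\zeta_2\ge\gamma_1F(\mu),\qquad F(\mu)=\frac{R\mu^2}{1-R\mu}-k_1 .
\]
The function $F$ is convex and strictly increasing on $[0,1/R)$. Its zero $\nu$ solves $\tq_1\nu+\tq_2\nu^2=1$, so $\nu<1$. Since $F(\mu)\ge F'(\nu)(\mu-\nu)$ and $\zeta_2\le\varrho_0$, the integral $\int_1^\tau(\mu-\nu)$ is bounded above. Lemma \ref{lemAv} now excludes $z\to0$, and item 5 of Proposition \ref{propHNN} gives the claim.

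For the rest of this subsection we assume (A3), and note that $b_{l+1}/b_l\to1$. Since $\tf(1)>1$, we can fix $\nu<1$ and $K\ge2$ with $f_K>1$ in Lemma \ref{lemW}. If $\mu\ge\nu$, then \eqref{Wid} gives $\dot W\ge(1-1/f_K)N$. Together with $|\dot W|\le C\sqrt{ND}$ this shows, for some $c_2>0$,
\begin{equation}\label{high}
\dot W\ge c_2W\quad\text{and}\quad N\le CD\qquad\text{whenever }\mu\ge\nu .
\end{equation}
The main step is to compare $W$ with the moment
\[
B=\sum_{l\ge2}b_lz_l ,
\]
which controls the total flux through $\sum_l|j_l|\le C(B+N)$.

\begin{lem}\label{lemB}
We have $B\le CW$ for all $\tau\ge1$.
\end{lem}

\begin{proof}
We first collect three estimates, in which $\eta>0$ is arbitrary. Since $k_{l-1}b_{l-1}/b_l\to1$, we have
\[
\sum_lb_l(\mu z_l-k_lz_{l+1})\le(h+\eta)B+C_\eta N .
\]
By \eqref{CS}, the left hand side is at least $-C\sqrt{D(B+N)}$. The choice $\eta=(1-\nu)/2$ gives
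\begin{equation}\label{low}
B\le C(D+N)\qquad\text{whenever }\mu\le\nu .
\end{equation}
From $\dot B=b_2j_1+\sum_{l\ge2}(b_{l+1}-b_l)j_l$ and (A3) we get
\begin{equation}\label{slow}
|\dot B|\le\eta B+C_\eta N .
\end{equation}
Finally, \eqref{tails}, \eqref{energy} and Lemma \ref{lemEnt} imply for $s_1<s_2$ that
\begin{equation}\label{budget}
\int_{s_1}^{s_2}D\le\eta\int_{s_1}^{s_2}(B+N)+C_\eta\big(N(s_1)+N(s_2)\big).
\end{equation}

Fix $T_0\ge3$ with $c_2(T_0-3)-3C_1\ge\ln3$; constants may now depend on $T_0$. Let $r=B/W$, $s\ge T_0+1$ and $I=[s-T_0,s]$. We claim that for a sufficiently large constant $r_0$
\begin{equation}\label{claim}
r(s)\ge r_0\quad\Longrightarrow\quad r(s-T_0)\ge r(s).
\end{equation}
Integrating \eqref{Wlow} gives $\int_IN\le CW(s)$. Gronwall's lemma, applied to \eqref{slow} with $\eta=1/T_0$, then shows
\[
e^{-1}B(s)-CW(s)\le B(\tau)\le eB(s)+CW(s)\qquad\text{for }\tau\in I .
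\]
Thus $B(s)/3\le B\le3B(s)$ on $I$, provided that $r(s)\ge r_0$ and $r_0$ is large.

Choose $s_1$ in the first and $s_2$ in the last unit subinterval of $I$, such that $N(s_i)\le CW(s)$. Let $I'=\{\tau\in[s_1,s_2]:\mu<\nu\}$. From \eqref{low} and \eqref{budget} we obtain
\[
\tfrac13|I'|\,B(s)\le C\int_{s_1}^{s_2}(D+N)\le C\eta\,B(s)+C_\eta W(s).
\]
Taking first $\eta$ small and then $r_0$ large, we get $|I'|\le1$. Hence $\mu\ge\nu$ on $I$ outside a set of measure at most $3$. By \eqref{high}, \eqref{Wlow} and the choice of $T_0$, it follows that $W(s)\ge3W(s-T_0)$. Since $B(s-T_0)\ge B(s)/3$, this proves \eqref{claim}.

We conclude that $r(s)\le\max\{r_0,r(s-T_0)\}$ for all $s\ge T_0+1$. As $r$ is continuous on $[1,T_0+1]$, it is bounded on $[1,\infty)$.
\end{proof}

Lemma \ref{lemB} and \eqref{high} give
\begin{equation}\label{fluxD}
\sum_{l\ge1}b_lz_l\le CD\qquad\text{whenever }\mu\ge\nu\text{ and }\tau\ge1 .
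\end{equation}
It remains to derive \eqref{tight}. Let $\psi_l=\sum_{n<l}b_n/\gamma_n$. The increments of $\psi$ lie in an interval $[1/C_0,C_0]$. Choose $\beta>0$ so small that $2c_3:=e^{-\beta C_0}-\nu e^{\beta C_0}>0$, and set $\Phi(y)=\beta^{-1}\ln(1+e^{\beta y})$. Then
\[
\Phi(y)\ge y_+,\qquad 0<\Phi'(y)\le\min\{1,e^{\beta y}\},\qquad 0\le(\ln\Phi')'\le\beta .
\]
For $L\ge1$ and $1\le\tau_0\le\tau\le T$ we use the test function
\[
u_l(\tau)=\Phi(\psi_l-x)-\Phi(-x),\qquad x=L+c_3(T-\tau).
\]
It satisfies $\partial_\tau u_l\le c_3\Phi'(\psi_l-x)$. For all large $l$ we have
\[
\cL_\nu u_l\le\Phi'(\psi_l-x)\big(\nu e^{\beta C_0}b_l-e^{-\beta C_0}k_{l-1}b_{l-1}\big)\le-c_3\Phi'(\psi_l-x).
\]
For the finitely many other $l$ we have $\partial_\tau u_l+\cL_\nu u_l\le Ce^{-\beta x}$. Moreover, $\cL_\mu u_l\le\cL_\nu u_l+(\mu-\nu)_+b_l$ for every $l$. Hence \eqref{weak} and \eqref{fluxD} yield $\frac{\dd}{\dd\tau}\sum u_lz_l\le Ce^{-\beta x}+CD$. Integrating, and using $\Phi(-L)\le Ce^{-\beta L}$, we find
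\[
\sum_l(\psi_l-L)_+z_l(T)\le\sum_lu_l(\tau_0)z_l(\tau_0)+Ce^{-\beta L}+C\int_{\tau_0}^\infty D .
\]
Since $0\le u_l\le\psi_l$, the first term on the right tends to $0$ as $T\to\infty$, by dominated convergence. Letting then $\tau_0\to\infty$, we obtain
\[
\limsup_{T\to\infty}\sum_l(\psi_l-L)_+z_l(T)\le Ce^{-\beta L}.
\]
This implies \eqref{tight}, and Theorem \ref{thmSuper} is proved.\qed

\subsection{Proof of Theorem \ref{thmCrit}}

Within this subsection we assume $\sum_l\tq_l=1$ and (A4). We set
\[
\eps_l=k_l-1,\qquad Q_l=\sum_{n\ge l}\tq_n,\qquad \theta_l=Q_{l+1}^2/\tq_l .
\]
By (A4), the sequence $l^p\tq_l$ is eventually decreasing for every $p$. Hence $Q_l\le Cl\tq_l$, the sequences $\tq$ and $\theta$ decay faster than any power, and $m:=\sum_lQ_l=\tg(1)$ is finite.

At the threshold we have to compare $\mu$ with $1$ itself, so no error of first order in $h$ is allowed. We therefore replace $W$ by a logarithmic functional.

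\begin{lem}\label{lemClock}
There is $\kappa_0$ such that for all $0<s<s'$
\[
m\int_s^{s'}(h-\kappa_0h^2)\,\dd\tau\le\sum_{l\ge1}\frac{\theta_l}{\gamma_l}\ln\frac{\varrho_0}{\zeta_{l+1}(s)} .
\]
\end{lem}

\begin{proof}
Let $\Xi_M=\sum_{l\le M}\gamma_l^{-1}\theta_l\ln(\zeta_{l+1}/\varrho_0)\le0$ and $r_l=z_l/\zeta_l\in[0,1)$. Equation \eqref{tails} reads
\[
\frac1{\gamma_l}\frac{\dd}{\dd\tau}\ln\zeta_{l+1}=\frac{\mu r_l}{1-r_l}-k_lr_{l+1}.
\]
Using $\theta_lk_l=Q_{l+1}^2/\tq_{l+1}$ and $Q_1^2r_1/\tq_1=\mu$, we find
\[
\dot\Xi_M=\mu+\sum_{l\le M}\frac1{\tq_l}\Big(\mu Q_{l+1}^2\frac{r_l}{1-r_l}-Q_l^2r_l\Big)-\theta_Mk_Mr_{M+1}.
\]
From $x^2/(1-r)+y^2(1-r)\ge2xy$ we get $x^2r/(1-r)-y^2r\ge-(y-x)^2$. With $\sigma=\sqrt\mu-1$, the $l$-th summand is therefore at least
\[
-\frac{(Q_l-\sqrt\mu\,Q_{l+1})^2}{\tq_l}=-\tq_l+2\sigma Q_{l+1}-\sigma^2\theta_l .
\]
As $M\to\infty$, the resulting lower bound for $\dot\Xi_M$ converges, uniformly in time, to
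\[
h+2\sigma(m-1)-\sigma^2\sum_l\theta_l=mh-\sigma^2\Big(m-1+\sum_l\theta_l\Big).
\]
Here we used $2\sigma=h-\sigma^2$. Since $|\sigma|\le|h|$ and $\Xi_M(s')\le0$, integration gives the claim.
\end{proof}

\begin{lem}\label{lemShift}
For sufficiently large $\kappa$, the function
\[
\xi(s)=\sup_{s'\ge s}\int_s^{s'}(h-\kappa h^2)\,\dd\tau,\qquad s>0,
\]
satisfies $0\le\xi\le C\ln(e\varrho_0/\zeta_2)$. It is Lipschitz, and $\dot\xi\le\kappa h^2-h$ almost everywhere.
\end{lem}

\begin{proof}
Suppose first that $\int_{s_1}^{s_1+1}\mu\ge1/2$ for some $s_1>0$, and fix $l$. For $i\le l$ we have $\dot\zeta_{i+1}\ge c\mu\zeta_i-Cl\zeta_{i+1}$. Starting from $\zeta_2$ and integrating successively, we obtain
\[
\zeta_{l+1}(s_1+1)\ge e^{-Cl}\,\frac{(c/2)^{l-1}}{(l-1)!}\,\zeta_2(s_1)\ge e^{-Cl^2}\zeta_2(s_1).
\]
Since $\sum l^2\theta_l/\gamma_l<\infty$, Lemma \ref{lemClock} gives
\begin{equation}\label{after}
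\int_{s_1+1}^{s'}(h-\kappa h^2)\le C_2\ln\frac{e\varrho_0}{\zeta_2(s_1)}\qquad\text{for all }s'\ge s_1+1,\ \kappa\ge\kappa_0,
\end{equation}
where $C_2$ does not depend on $\kappa$. Fix $\kappa\ge\max\{1,\kappa_0,4C_2\gamma_1k_1\}$.

Given $s\le s'$, let $n\ge0$ be the first integer for which $s+n+1>s'$ or $\int_{s+n}^{s+n+1}\mu\ge1/2$. Each of the $n$ preceding unit intervals has $\int h\le-1/2$, and so it contributes at most $-\kappa/4$ to $\int(h-\kappa h^2)$. The next unit interval, or the part of it before $s'$, contributes at most $1$. If anything remains, then by \eqref{after} and \eqref{zeta2} it contributes at most $C_2\ln(e\varrho_0/\zeta_2(s))+C_2\gamma_1k_1n$. This proves the upper bound for $\xi$.

The other assertions follow from
\[
\int_s^{s'}(h-\kappa h^2)+\xi(s')\le\xi(s)\le\xi(s')+(s'-s)\qquad\text{for }s<s'.\qedhere
\]
\end{proof}

In particular, $\zeta_2(1+\xi)^p$ is bounded for every $p$.

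We now construct the test function. In the coordinate
\[
\phi_l=1+\sum_{n<l}\frac1{\gamma_n},
\]
the supersaturation $h$ moves all clusters with the same speed, so that its effect can be cancelled by the shift $\xi$. With $a=1/(1-\alpha)$ we have $\phi_l^a\asymp\gamma_l\phi_l\asymp l$. For $L>1$ and $1\le\tau_0\le\tau\le T$ let
\[
p=a+2,\qquad Y(\tau)=\big(L^{a+1}+(a+1)(T-\tau)\big)^{1/(a+1)},\qquad
\Psi(y)=\frac{y^{a+p}}{Y^p+y^p}\quad\text{for }y\ge1 .
\]
Primes denote derivatives in $y$. Uniformly in $Y$ we have
\begin{equation}\label{Psi}
\Psi'\asymp\frac\Psi y,\qquad|\Psi''|\le C\frac{\Psi'}{y},\qquad
\Psi'\le C\min\{y^{a-1},\,y^{a+p-1}Y^{-p}\},\qquad
0\le\partial_\tau\Psi\le C\frac{\Psi'}{y^a}.
\end{equation}
The last estimate holds because $\dot Y=-Y^{-a}$ gives $\partial_\tau\Psi=p\Psi Y/(Y^p+y^p)\le p\Psi y^{1-p}$. Moreover, $\Psi(y)/y$ is nondecreasing and $\Psi(2y)\le C\Psi(y)$. Hence $y\le Cy'$ implies $\Psi'(y)\le C\Psi'(y')$.

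We set $y_l=\phi_l+\xi$ and define
\[
u_1=0,\qquad u_l=\Psi(y_l)-\Psi(y_2)\quad\text{for }l\ge2 .
\]
Since $y_{l+1}-y_l=1/\gamma_l$ and $\gamma_ly_l\ge cl$, Taylor's formula, \eqref{Psi} and Lemma \ref{lemShift} give for $l\ge3$
\begin{align*}
\cL_\mu u_l&\le\Psi'(y_l)\,(h-\eps_{l-1}+C/l),\\
\partial_\tau u_l&\le\Psi'(y_l)\,(\kappa h^2-h+C/l)+C\Psi'(y_2).
\end{align*}
The terms linear in $h$ cancel in the sum. For the two smallest sizes we have $\cL_\mu u_1=0$ and $\cL_\mu u_2\le C\Psi'(y_2)$. By \eqref{Psi} and Lemma \ref{lemShift},
\begin{equation}\label{inflow}
\zeta_2\Psi'(y_2)+\zeta_2\Psi(y_2)\le C\zeta_2(1+\xi)^{a+p}\,Y^{-p}\le CY^{-p}.
\end{equation}
Let $v_l=\Psi'(\phi_l)$ and $G=\sum_{l\ge1}v_lz_l$. Then $v_l\le C\Psi'(y_l)\le C\big(v_l+\Psi'(y_2)\big)$, and \eqref{weak} yields
\begin{equation}\label{almost}
\frac{\dd}{\dd\tau}\sum_lu_lz_l\le Ch^2G+\sum_{l\ge2}\Psi'(y_l)\,z_l\,\Big(\frac Cl-\eps_{l-1}\Big)+CY^{-p}.
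\end{equation}

The term $h^2G$ is controlled by the dissipation. Indeed,
\[
hG=\sum_lv_l(\mu z_l-k_lz_{l+1})-v_1z_1-\sum_{l\ge2}(v_l-k_{l-1}v_{l-1})z_l .
\]
By \eqref{Psi} we have $v_l\le C\gamma_l$, and $|v_l-k_{l-1}v_{l-1}|\le Ce_lv_l$ with $e_l=|\eps_{l-1}|+1/l$. Thus \eqref{CS} and the Cauchy--Schwarz inequality give
\[
h^2G\le CD+Cv_1z_1+C\sum_{l\ge2}e_l^2v_lz_l .
\]
We insert this into \eqref{almost} and use $v_1z_1\le CY^{-p}$. The coefficient of $\Psi'(y_l)z_l$ becomes $C/l+Ce_l^2-\eps_{l-1}$. It is negative for large $l$, because $\eps_l\to0$ and $l\eps_l\to\infty$. The finitely many other terms are bounded by \eqref{inflow}. We arrive at
\[
\frac{\dd}{\dd\tau}\sum_lu_lz_l\le CD+CY^{-p}.
\]
Now $\int_{\tau_0}^TY^{-p}\dd\tau\le\int_L^\infty Y^{-2}\dd Y=1/L$. At time $T$ we have $Y=L$, and hence $\Psi(y_l)\ge cl$ whenever $\phi_l\ge L$. Using \eqref{inflow} once more, we get
\[
c\sum_{l:\,\phi_l\ge L}l\,z_l(T)\le\sum_lu_l(\tau_0)z_l(\tau_0)+C\int_{\tau_0}^\infty D+\frac CL .
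\]
Since $0\le u_l(\tau_0)\le(\phi_l+\xi(\tau_0))^a$, the first term on the right tends to $0$ as $T\to\infty$, by dominated convergence. Letting then $\tau_0\to\infty$ and $L\to\infty$ proves \eqref{tight}, and with it Theorem \ref{thmCrit}.\qed

\subsection{Proof of Theorem \ref{thmCounter}}

The equations are invariant under the scaling $z(t)\mapsto\lambda z(\lambda t)$, so we may assume $\varrho_0=1$.

The coefficients are built from numbers $\delta_n>0$ and integers $x_n$ with
\[
3(n+5)\delta_n\le\frac1{2n},\qquad x_n\ge\delta_n^{-2},\qquad x_{n+1}>(n+7)x_n .
\]
Let $P_n\ge0$ be the continuous tent function which has slope $3(n+5)\delta_n$ on $[x_n,2x_n]$, has slope $-3\delta_n$ on $[2x_n,(n+7)x_n]$, and vanishes elsewhere. We define
\[
V_l=\sqrt l-1+\sum_nP_n(l),\qquad \frac1R=\sum_le^{-V_l},\qquad \tq_l=Re^{-V_l},\qquad q_l=\tq_lR^{-l}.
\]
Then $\ln k_l=V_{l+1}-V_l$ lies in $[-1,1]$ and tends to $0$. Hence (A1) holds, and we have $q_1=1$, $\tf(1)=1$ and $\tq_l\le e^{1-\sqrt l}$. Moreover, $R$ is bounded below by an absolute constant, and
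\begin{equation}\label{slope}
k_l\le1-\delta_n\qquad\text{for }2x_n\le l<(n+7)x_n .
\end{equation}

\begin{lem}\label{lemAmp}
Given $n$ and $\delta_n$, the following holds for all sufficiently large $x_n$, regardless of the choice of the other tents. Every solution with mass $1$ and $\zeta_{5x_n}(0)>2/(nx_n)$ satisfies $\inf_\tau N<1/n$.
\end{lem}

\begin{proof}
We write $x=x_n$ and $\delta=\delta_n$, and suppose that $N\ge1/n$ for all times. In this proof the constants depend only on the indicated parameters.

Jensen's inequality and $V_l\le l$ give $0\le\tA\le C$, so $\int_0^\infty D\le C$ by \eqref{energy}. We apply Lemma \ref{lemW} with $\nu=1$, for which $f_K\le1$ and $w_l\le Ce^K$. If $h<0$, then \eqref{Wid} gives $hN\ge\dot W-\zeta_{K+1}$. Thus $h_-=\max\{-h,0\}$ satisfies
\[
h_-\le n\big(1/K+C_K\sqrt D\big).
\]
Fix $K\ge2n^2/\delta$ and let $T=nx/\delta$. For large $x$ we obtain
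\[
\int_0^Th_-\le\frac x2+C_{n,\delta}\sqrt x\le x .
\]
Hence $S(\tau)=\int_0^\tau(\delta-h_-)$ satisfies $-x\le S\le nx$ on $[0,T]$, and $S(T)\ge(n-1)x$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,4]$ and $\chi=1$ on $[5,\infty)$. Set $u_l=\chi((l-S)/x)$. The expression $\partial_\tau u_l+\cL_\mu u_l$ vanishes unless $3x-1\le l\le(n+5)x+1$. For these $l$, \eqref{slope} gives $\mu-k_{l-1}\ge\dot S$, and Taylor's formula shows
\[
\partial_\tau u_l+\cL_\mu u_l\ge\frac{\mu-k_{l-1}-\dot S}{x}\,\chi'\Big(\frac{l-S}x\Big)-\frac C{x^2}\ge-\frac C{x^2}.
\]
The number of clusters with these sizes is at most $1/x$. Therefore \eqref{weak} implies
\[
\zeta_{5x}(0)\le\sum_lu_l(T)z_l(T)+\frac{CT}{x^3}\le\zeta_{nx}(T)+\frac{Cn}{\delta x^2}\le\frac1{nx}+\frac{Cn}{\delta x^2}.
\]
For large $x$ the right hand side is at most $2/(nx)$, a contradiction.
\end{proof}

We now choose the parameters inductively, and return to the original time $t$. For $\gamma_l=1$, the right hand side of (MBD1) is a bounded quadratic map on $X$ which depends affinely on $(q_l/q_{l+1})_l=(Rk_l)_l\in\ell^\infty$. By Gronwall's lemma, $z(t)$ depends continuously on this sequence and on the initial data.

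Let $z^{(1)},z^{(2)},\dots$ be dense in $\mathcal S$. Choose any admissible $\delta_1$, and then $x_1$ according to Lemma \ref{lemAmp}. Suppose that $P_1,\dots,P_n$ have been chosen. The coefficients built from these $n$ tents alone satisfy (A4), since $\ln k_l=\sqrt{l+1}-\sqrt l$ for large $l$. Let $\bar N_n$ be the value of $1/\tg(1)$ for these coefficients. By Theorem \ref{thmCrit} there is $t_n\ge n$ such that
\begin{equation}\label{return}
N(t_n)>\bar N_n-1/n\qquad\text{for the initial data }z^{(1)},\dots,z^{(n)}.
\end{equation}
There is $\eta_n>0$ such that \eqref{return} persists when $(Rk_l)_l$ is changed by at most $\eta_n$ in $\ell^\infty$.

Adding $P_{n+1}$ changes each $\ln k_l$ by at most $3(n+6)\delta_{n+1}$, and it changes $1/R$ by at most $\sum_{l\ge x_{n+1}}e^{1-\sqrt l}$. We take $\delta_{n+1}$ so small, and then $x_{n+1}$ so large, that Lemma \ref{lemAmp} applies and $(Rk_l)_l$ changes by at most $2^{-n}\min_{i\le n}\eta_i$.

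For the final coefficients, \eqref{return} then holds for every $n$. Moreover, $\bar N_n\to\bar N:=1/\tg(1)$ by dominated convergence. For $M\in\mathbb N$ we consider the following open subsets of $\mathcal S$:
\begin{align*}
\mathcal U_M&=\{z(0):\ \zeta_{5x_n}(0)>2/(nx_n)\text{ for some }n\ge M\},\\
\mathcal V_M&=\{z(0):\ N(t)>\bar N-1/M\text{ for some }t\ge M\}.
\end{align*}
The set $\mathcal V_M$ is dense, because it contains every $z^{(i)}$. The set $\mathcal U_M$ is dense as well: for large $n$, we enter it from any point of $\mathcal S$ by moving the fraction $11/n$ of the mass to the size $5x_n$. Since $\mathcal S$ is a relatively open subset of a closed subset of $X$, it is a Baire space. Hence $\bigcap_M(\mathcal U_M\cap\mathcal V_M)$ is a dense $G_\delta$ set.

For initial data in this set we have $\limsup_{t\to\infty}N\ge\bar N$. Lemma \ref{lemAmp} gives $\inf N=0$, and since $N$ is continuous and positive, this means $\liminf_{t\to\infty}N=0$. Consequently, $N(t)$ accumulates at every value in $[0,\bar N]$. The orbit is relatively weak$^\star$ compact, and by Proposition \ref{propHNN} each of its limit points has the form $\bar z(\varrho)$ with $0\le\varrho\le1$. As $N$ is weak$^\star$ continuous and $N(\bar z(\varrho))=\varrho\bar N$, every $\varrho\in[0,1]$ occurs. Theorem \ref{thmCounter} is proved.\qed

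\end{document}
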